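\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}[1]{\langle #1\rangle}

\begin{document}

\title[The uniform mixed Littlewood problem]{The uniform mixed Littlewood problem and its Dirichlet spectrum for any set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a set $S$ of primes, the uniform mixed Littlewood problem asks whether $Q\min_{q\le Q}|q|_S\Vert q\xi\Vert$ tends to zero for every real $\xi$. We prove that it does if and only if $S$ has at least three elements. Schleischitz had shown that the answer is negative for one prime and positive when $S$ omits only one prime. We also find all values of the upper limit: they form the interval $[0,1]$ for one prime and $[0,1/2]$ for two primes, and each is attained by Liouville numbers. The positive result follows from a version of Furstenberg's density theorem in which the multipliers lie in a short interval $((1-\varepsilon)Q,Q)$. We characterize the finitely generated semigroups of integers for which this version holds.
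\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J06, 11J61, 11J71, 37A44}

\section{The $S$-arithmetic Dirichlet spectrum}\label{intro}

Write $\Vert x\Vert=\min_{n\in\Z}|x-n|$. For a set $S$ of primes, finite or infinite, and a positive integer $q$, put $|q|_S=\prod_{p\in S}|q|_p$. To a real number $\xi$ we attach the function
\[
F_\xi(Q)=Q\min_{1\le q\le Q}|q|_S\,\Vert q\xi\Vert,\qquad Q\ge1,
\]
the minimum being over integers $q$. We set
\[
\Theta_S(\xi)=\limsup_{Q\to\infty}F_\xi(Q),\qquad \mathbb{D}_S=\{\Theta_S(\xi):\xi\in\R\}.
\]
Dirichlet's Theorem gives $\mathbb{D}_S\subseteq[0,1]$. For empty $S$ this is the classical Dirichlet spectrum, and $\Theta_\emptyset(\xi)\ge1/2$ for irrational $\xi$ by Khintchine~\cite{khin}.

The lower limit of $F_\xi$ is the subject of the mixed Littlewood conjecture of de Mathan and Teuli\'e~\cite{mt}, which predicts that it is zero whenever $S\neq\emptyset$. This is open for one prime. For two or more primes, Einsiedler and Kleinbock~\cite{ek} deduced it from Furstenberg's theorem~\cite{fur}. Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{blmv} made that case quantitative.

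Bandi, Fregoli and Kleinbock~\cite{bfk} proposed a uniform form of Littlewood's conjecture for two real numbers. It was disproved by Schleischitz~\cite{ulc}; see Shulga~\cite{shu} and Neckrasov, Wu and Yang~\cite{nwy} for the size of the exceptional set. In \cite[\S~3]{ulc}, Schleischitz raised the $S$-arithmetic question, which asks for which $S$ we have
\begin{equation}\label{eq:U}
\lim_{Q\to\infty}F_\xi(Q)=0\qquad\text{for every }\xi\in\R.
\end{equation}
He decided two extreme cases in \cite[Theorem~3.1]{ulc}. If $|S|=1$, then $\Theta_S=1$ on a dense $G_\delta$ set, so \eqref{eq:U} fails. If $S$ contains all primes but one, then \eqref{eq:U} holds. In the remark following that theorem he expects \eqref{eq:U} at least for cofinite $S$, and leaves open whether two primes behave like one. Related uniform problems with additional $p$-adic parameters are studied in~\cite{top}. To our knowledge, \eqref{eq:U} has not been decided for any finite $S$ with $|S|\ge2$.

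\section{Determination of the spectrum for every $S$}

Our main result answers the question for all $S$ and identifies the whole spectrum.

\begin{theorem}\label{A}
For any non-empty set $S$ of primes we have
\[
\mathbb{D}_S=\begin{cases}[0,1],& |S|=1,\\ [0,1/2],& |S|=2,\\ \{0\},& |S|\ge3.\end{cases}
\]
If $|S|\le2$ and $c\in\mathbb{D}_S$, then every non-empty open interval contains uncountably many Liouville numbers $\xi$ with $\Theta_S(\xi)=c$.
\end{theorem}

For fixed $Q$ the value $F_\xi(Q)$ is continuous in $\xi$, so each set $\{\xi:\Theta_S(\xi)\ge c\}$ is a $G_\delta$ set. This gives the following consequence.

\begin{corollary}\label{cor1}
Statement \eqref{eq:U} holds if and only if $|S|\ge3$. If $|S|=2$, then $\Theta_S=1/2$ on a dense $G_\delta$ subset of $\R$.
\end{corollary}

Thus for $S=\{2,3\}$ the lower limit of $F_\xi$ always vanishes, while the upper limit is $1/2$ for topologically generic $\xi$. Adding the prime $5$ makes the upper limit vanish for all $\xi$.

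No rate of convergence valid for all $\xi$ can be added to \eqref{eq:U}. Indeed, if $S$ omits some prime and $\Phi(Q)\to\infty$, then $\Phi(Q)F_\xi(Q)$ is unbounded for generic $\xi$ by \cite[Theorem~3.1(ii)]{ulc}.

\section{Furstenberg's theorem in short intervals}

Let $g_1,\ldots,g_k\ge2$ be integers and let
\[
\Sigma=\{g_1^{n_1}\cdots g_k^{n_k}:n_i\in\Z_{\ge0}\},\qquad
\Sigma(Q,\varepsilon)=\{D\in\Sigma:(1-\varepsilon)Q<D<Q\}.
\]
Furstenberg~\cite{fur} proved that $\Sigma\xi$ is dense modulo one for each irrational $\xi$, provided two of the $g_i$ are multiplicatively independent. His theorem does not locate the useful multipliers $D$, and for \eqref{eq:U} we need one near every large $Q$. Call a set of real numbers \emph{$\varepsilon$-dense} if its image in $\R/\Z$ meets each open arc of length $\varepsilon$.

\begin{theorem}\label{B}
The following are equivalent.
\begin{itemize}
\item[(i)] For every irrational $\xi$ and every $\varepsilon\in(0,1)$, the set $\Sigma(Q,\varepsilon)\xi$ is $\varepsilon$-dense for all sufficiently large $Q$.
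\item[(ii)] Three of the $g_i$ are multiplicatively independent, and $\gcd(g_1,\ldots,g_k)=1$.
\end{itemize}
\end{theorem}

We obtain (i) from a statement about a single parameter $Q$, with constants that do not depend on $\xi$.

\begin{theorem}\label{C}
Assume condition (ii) of Theorem~\ref{B} and let $\varepsilon\in(0,1)$. There are positive integers $N_0,C$, depending only on $\varepsilon$ and the $g_i$, with the following property. For any $\xi\in\R$ and $Q\ge C$, either $\Sigma(Q,\varepsilon)\xi$ is $\varepsilon$-dense or $\Vert N_0\xi\Vert\le C/Q$.
\end{theorem}

Since all arcs are treated alike, an inhomogeneous form of \eqref{eq:U} follows too.

\begin{corollary}\label{cor2}
If $|S|\ge3$ and $\xi$ is irrational, then
\[
\lim_{Q\to\infty}\ \sup_{\eta\in\R}\ Q\min_{1\le q\le Q}|q|_S\,\Vert q\xi-\eta\Vert=0.
\]
\end{corollary}

\section{Some remarks and open problems}

The counterexamples for two primes $p,\ell$ come from the midpoint of two Farey neighbours with denominators $\ell^i$ and $p^j$, see Lemma~\ref{peak}. To realize a prescribed value of $\Theta_S$ we take a very rapidly converging sequence of rationals, built in cycles with one adjusted peak in each cycle. Liouville constructions of this type were used for the Dirichlet spectrum in $\R^m$, $m\ge2$, by Schleischitz~\cite{spec}. The use of a continuity argument to adjust the peak appears in Agin and Weiss~\cite{aw}. In dimension one without the factor $|q|_S$, Khintchine's bound rules out small peaks. Here we get them by making the denominators highly divisible by primes of $S$.

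Theorem~\ref{C} rests on Proposition~\ref{rigid}, which is an analogue for solenoids of a theorem of Wang~\cite{wang} on toral automorphisms acting almost isometrically in some directions. We prove it in full. Its use of minimal sets, difference sets and torsion points follows Furstenberg~\cite{fur}, Berend~\cite{ber}, Boshernitzan~\cite{bos} and Wang. The proposition gives a rational approximation to $\xi$ for each of many multipliers near $Q$. In \S~\ref{glue} we show that these approximations agree, which bounds their denominator.

The proof of Theorem~\ref{C} uses compactness and gives no explicit constants. Moreover, the numbers we construct are Liouville numbers, so they form a set of Hausdorff dimension zero. We leave two questions open.

\begin{problem}
Bound $N_0$ and $C$ in Theorem~\ref{C} explicitly in terms of $\varepsilon$.
\end{problem}

\begin{problem}
For $|S|=2$, does $\{\xi:\Theta_S(\xi)>0\}$ have positive Hausdorff dimension?
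\end{problem}

\section{Proof of Theorem~\ref{A} for $|S|\le2$}\label{small}

\subsection{Preliminaries and the upper bound}

In this section either $S=\{p\}$ and $\theta=1$, or $S=\{p,\ell\}$ with $p\ne\ell$ and $\theta=1/2$. We write $\Sp{q}=|q|_S^{-1}$ for the largest divisor of $q$ composed of primes in $S$.

We have $\Theta_S\le\theta$. For one prime this is Dirichlet's Theorem. For two primes, let $D$ be the largest integer $p^i\ell^j$ not exceeding $Q$. Then $F_\xi(Q)\le Q/(2D)$, and $Q/D\to1$ because $\log p/\log\ell$ is irrational.

It remains to realize every $c\in[0,\theta]$. From the definition of $F_\xi$ we get
\begin{equation}\label{eq:lip}
|F_\xi(Q)-F_\zeta(Q)|\le Q^2|\xi-\zeta|.
\end{equation}
For reduced fractions $r=a/q$ and $r'=a'/q'$, always with positive denominators, put
\[
G(r,r')=\sup_{Q\ge q}F_{r'}(Q).
\]
We have $F_{r'}(Q)=0$ for $Q\ge q'$. For $q\le Q<q'$ we have $F_{r'}(Q)\le q'|q|_S|qr'-a|$. Hence
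\begin{equation}\label{eq:det}
G(r,r')\le\frac{|a'q-aq'|}{\Sp{q}}.
\end{equation}
The following standard fact is used here and in later sections.

\begin{lemma}\label{open}
Let $P$ be a finite set of primes, and let $\gamma\ne1$ be a positive rational that is a unit at each $p'\in P$. There is $e\ge1$ such that every element of $\prod_{p'\in P}(1+p'^{\,e}\Z_{p'})$ is a limit of powers $\gamma^n$ with $n\to\infty$.
\end{lemma}

\begin{proof}
Some positive power $\delta$ of $\gamma$ is congruent to $1$ modulo $p'^{\,2}$ for all $p'\in P$. The map $n\mapsto\delta^n$ extends continuously to $\Z_{p'}$, with image $1+(\delta-1)\Z_{p'}$. By the Chinese Remainder Theorem, the integers beyond any given bound are dense in $\prod_{p'\in P}\Z_{p'}$. The claim follows since $\delta\neq1$.
\end{proof}

\subsection{Fractions with a maximal peak}

\begin{definition}
Let $a/q$ be reduced with $\Sp{q}>1$, and let $\tilde q$ be the largest divisor of $q$ coprime to $p$. We call $a/q$ \emph{admissible} if
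\begin{equation}\label{eq:adm}
ap^j\equiv\pm1\pmod{\tilde q}
\end{equation}
for some $j\ge0$, and if moreover $q$ is a power of $\ell$ in the case $S=\{p,\ell\}$.
\end{definition}

If \eqref{eq:adm} holds for one $j$, then it holds for infinitely many. Admissible fractions are dense in $\R$. For $S=\{p\}$ they include all reduced fractions $a/p^i$ with $i\ge1$. For $S=\{p,\ell\}$ they include all $a/\ell^i$ with $i\ge1$ and $a\equiv1\pmod{\ell^e}$, where $e$ comes from Lemma~\ref{open} with $\gamma=p$ and $P=\{\ell\}$.

\begin{lemma}\label{peak}
Let $r=a/q$ be admissible, and let $j$ be a large integer satisfying \eqref{eq:adm}. There is a reduced fraction $m=b/N$ such that $N$ is divisible by $p^j$ and by every prime of $S$, and
\[
N\le2\Sp{N},\qquad |m-r|=\frac{\Sp{q}}{qN},\qquad \sup_{q\le Q\le N}F_m(Q)\ge\theta.
\]
\end{lemma}

\begin{proof}
We first note that for any reduced fraction $b/N$,
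\begin{equation}\label{eq:triv}
\Vert nb/N\Vert\ge\Sp{n}/N\qquad\text{if }1\le n<N\text{ and }\Sp{n}\mid N.
\end{equation}
Indeed, $nb/N$ is then a non-integer whose denominator divides $N/\Sp{n}$.

Case 1: $S=\{p\}$. Write $ap^j-b\tilde q=\pm1$ and put $N=\Sp{q}p^j$. Then $p\nmid b$, and $m=b/N$ satisfies $|m-r|=1/(qp^j)=\Sp{q}/(qN)$. Every positive integer $n<N$ has $\Sp{n}\mid N$. So \eqref{eq:triv} gives $F_m(Q)\ge Q/N$ for $Q<N$, and we let $Q\to N$. Denominators that are powers of $p$ were also used for this purpose in~\cite{ulc}.

Case 2: $S=\{p,\ell\}$. Now $q=\tilde q=\Sp{q}$ is a power of $\ell$. Write $ap^j-a_1q=\pm1$ and put
\[
m=\frac12\left(\frac aq+\frac{a_1}{p^j}\right)=\frac bN,\qquad b=ap^j+a_1q,\qquad N=2qp^j.
\]
The integer $b$ is odd and coprime to $p\ell$, so $b/N$ is reduced. Both $a/q$ and $a_1/p^j$ have distance $1/N$ from $m$.

Let $1\le n\le N/2$. If $q\mid n$ or $p^j\mid n$, then $nm\equiv\pm n/N\pmod 1$, and hence $\Vert nm\Vert=n/N\ge\Sp{n}/N$. Otherwise $\Sp{n}$ divides $qp^j$, and \eqref{eq:triv} gives the same lower bound. Thus $F_m(N/2)\ge1/2$.
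\end{proof}

For example, when $S=\{2,3\}$ the midpoint $m=7/24$ of $1/3$ and $1/4$ has $F_m(12)=1/2$.

\subsection{Adjusting the peak}

\begin{lemma}\label{tune}
Let $r=a/q$ be admissible and $c\in[0,\theta]$. There is a sequence of reduced fractions $r'=a'/q'$ tending to $r$, along which $\Sp{q'}$ is a power of $p$ tending to infinity and
\[
G(r,r')\longrightarrow c':=\max\{c,1/\Sp{q}\}.
\]
If $S=\{p\}$, the fractions $r'$ are admissible.
\end{lemma}

\begin{proof}
Take $m=b/N$ from Lemma~\ref{peak}. We let $j\to\infty$ through solutions of \eqref{eq:adm}, and implied constants may depend on $r$. By \eqref{eq:lip}, the function
\[
f(\zeta)=\sup_{q\le Q\le N}F_\zeta(Q)
\]
is Lipschitz with constant $N^2$. We have $f(m)\ge\theta\ge c'$.

\underline{Step 1}: We find $\zeta=m+O(N^{-2})$ with $f(\zeta)=c'$. Put $H=N/\Sp{q}$, so that $|m-r|=1/(qH)$. Choose integers $a^*,q^*$ with
\[
a^*q-aq^*=\operatorname{sgn}(m-r),\qquad H-q<q^*\le H.
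\]
Then $r^*=a^*/q^*$ satisfies
\[
|r^*-m|=\frac1{qq^*}-\frac1{qH}<\frac1{q^*H}\ll N^{-2}.
\]
By \eqref{eq:det} we have $f(r^*)\le1/\Sp{q}\le c'$. The intermediate value theorem provides $\zeta$ between $r^*$ and $m$ with $f(\zeta)=c'$.

\underline{Step 2}: We replace $\zeta$ by a suitable fraction. Write $\zeta=m+\sigma\tau_0N^{-2}$ with $\sigma=\pm1$ and $0\le\tau_0\ll1$. Put
\[
\tau=\tau_0+1/j,\qquad \Delta=p^{\lfloor j/2\rfloor}.
\]
Then $\Delta\le\sqrt N$, and $N/\Delta$ is an integer divisible by all primes of $S$. Consecutive integer solutions $(a',q')$ of
\[
a'N-bq'=\sigma\Delta
\]
differ by $(b,N)$. As $p\nmid b$, there is a solution with
\[
p\nmid a',\qquad \Delta N/\tau\le q'<\Delta N/\tau+2N.
\]
Since $\Delta\mid N$ and $\gcd(b,N)=1$, we can write $q'=\Delta q''$, and then
\begin{equation}\label{eq:bez}
a'(N/\Delta)-bq''=\sigma.
\end{equation}
It follows that $r'=a'/q'$ is reduced and $\Sp{q'}=\Delta$. If $S=\{p\}$, then $N/\Delta$ is a power of $p$, so \eqref{eq:bez} also shows that $r'$ is admissible.

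We have $r'=m+\sigma\Delta/(Nq')$ and $0\le\tau-\Delta N/q'\le2\tau^2/\Delta$. Therefore $N^2|r'-\zeta|\to0$, which gives $r'\to r$ and $f(r')\to c'$. Finally \eqref{eq:det} yields
\[
G(m,r')\le\Delta/\Sp{N}\le2/\sqrt N\to0.
\]
As $G(r,r')=\max\{f(r'),G(m,r')\}$, the lemma follows.
\end{proof}

For two primes, the fraction just obtained is not admissible. Three more steps lead back to an admissible one without creating a large peak.

\begin{lemma}\label{back}
Let $S=\{p,\ell\}$, and let $r_0=a_0/q_0$ be reduced with $p\mid q_0$ and $\ell\nmid q_0$. One can successively choose reduced fractions $r_1,r_2,r_3$, each arbitrarily close to its predecessor and with arbitrarily large denominator, such that $r_3$ is admissible and
\[
G(r_i,r_{i+1})\le1/\Sp{q_0},\qquad i=0,1,2.
\]
\end{lemma}

\begin{proof}
We write $r_i=a_i/q_i$. Fix $n_0\ge1$ with $a_0n_0\equiv1\pmod{q_0}$. For a large $h$ with $\ell^h\equiv1\pmod{q_0}$, put
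\[
q_1=\ell^hn_0,\qquad a_1=(a_0q_1-1)/q_0.
\]
Then $a_0q_1-a_1q_0=1$, so $p\nmid q_1$, and \eqref{eq:det} gives the claim for $i=0$. We may assume $\Sp{q_1}\ge\Sp{q_0}$.

The same step with the two primes interchanged gives $r_2$ with
\[
q_2=p^kn,\qquad \ell\nmid q_2,\qquad G(r_1,r_2)\le1/\Sp{q_1}.
\]
Here $n$ depends only on $r_1$, and $k\ge1$ can be arbitrarily large.

Choose $e$ for which Lemma~\ref{open} holds both for $\gamma=p$, $P=\{\ell\}$, and for $\gamma=\ell$ with $P$ the set of prime divisors of $pn$. This $e$ does not depend on $k$. Choose an integer $\Delta$ with
\[
1\le\Delta\le(pn\ell)^e,\qquad \Delta\equiv a_2\pmod{(pn)^e},\qquad \Delta\equiv-q_2\pmod{\ell^e}.
\]
Since $a_2$ is coprime to $pn$, Lemma~\ref{open} applied to $\Delta/a_2$ gives infinitely many $t\ge e$ with $a_2\ell^t\equiv\Delta\pmod{q_2}$. For such $t$ put
\[
q_3=\ell^t,\qquad a_3=(a_2\ell^t-\Delta)/q_2.
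\]
Then $a_3\equiv1\pmod{\ell^e}$, so $r_3$ is admissible, and $r_3\to r_2$ as $t\to\infty$. By \eqref{eq:det} we have $G(r_2,r_3)\le(pn\ell)^ep^{-k}$. This is at most $1/\Sp{q_0}$ if $k$ was taken large enough.
\end{proof}

\subsection{Construction of $\xi$}

Fix $c\in[0,\theta]$ and an admissible fraction $r_1$ in the given open interval. We build reduced fractions $r_n$ with increasing denominators $q_n$. If $|S|=1$, we apply Lemma~\ref{tune} repeatedly. If $|S|=2$, we alternate between Lemma~\ref{tune} and the three steps of Lemma~\ref{back}.

We arrange that $\Sp{q_n}\to\infty$ along the fractions to which either lemma is applied. We can then make $G(r_n,r_{n+1})$ tend to $c$ along the steps from Lemma~\ref{tune}, while it tends to $0$ along the other steps. Thus
\begin{equation}\label{eq:G}
\limsup_{n\to\infty}G(r_n,r_{n+1})=c.
\end{equation}
Each fraction can be taken arbitrarily close to the preceding one. So we may also require
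\[
0<|r_{n+1}-r_n|\le q_n^{-n-2},\qquad |r_{n+2}-r_{n+1}|\le\tfrac14|r_{n+1}-r_n|,
\]
and that $\xi=\lim r_n$ lies in the given interval. Then $0<|\xi-r_n|\le2q_n^{-n-2}$, so $\xi$ is a Liouville number. By \eqref{eq:lip},
\[
\Bigl|\sup_{q_n\le Q\le q_{n+1}}F_\xi(Q)-G(r_n,r_{n+1})\Bigr|\le q_{n+1}^2|\xi-r_{n+1}|\longrightarrow0.
\]
Together with \eqref{eq:G}, this gives $\Theta_S(\xi)=c$.

At every step there are infinitely many choices. Keep two of them, and make the sum of all later increments smaller than a third of their distance. Different sequences of choices then give different limits, so we obtain uncountably many $\xi$. \qed

\section{Proof of Theorem~\ref{C}}

\subsection{The solenoid}

Put $g=g_1\cdots g_k$, and let $P$ be the set of prime divisors of $g$. Let $\Gamma$ be the subgroup of $\R_+=(0,\infty)$ generated by the $g_i$. It is free abelian of rank $d\ge3$. We will often use that a subgroup of $\R_+$ of rank at least two is dense. Put
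\[
V=\prod_{p\in P}\Q_p,\qquad V_0=\prod_{p\in P}\Z_p,\qquad X=(\R\times V)/\Z[1/g],
\]
where $\Z[1/g]$ is embedded diagonally, as a discrete cocompact subgroup. Write $[u,v]$ for the class of $(u,v)$. The group $\Gamma$ acts on the compact group $X$ by multiplication. Every point of $X$ can be written as $[u,v]$ with $v\in V_0$, and $\pi([u,v])=u\bmod1$ then defines a continuous homomorphism $\pi:X\to\R/\Z$.

The characters of $X$ correspond to the maps $x\mapsto\pi(rx)$ with $r\in\Z[1/g]$. This has two standard consequences.
\begin{itemize}
\item[(X1)] For $p\in P$, the image of the factor $\Q_p$ is dense in $X$, as no non-trivial character is trivial on it.
\item[(X2)] The group $X[N]=\{x:Nx=0\}$ has annihilator $N\Z[1/g]$. Hence it is finite, and a subgroup of finite index in $\Gamma$ fixes it pointwise. For a prime $\ell\nmid g$, the union of the groups $X[\ell^j]$ is dense.
\end{itemize}
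We also need the following observation.
\begin{itemize}
\item[(X3)] Let $B_1\subseteq B_2\subseteq\cdots$ be subgroups of $X$ with dense union. A closed set that contains a coset $x_j+B_j$ for each $j$ equals $X$.
\end{itemize}
Indeed, such a set contains $x+\bigcup B_j$ for any limit point $x$ of the $x_j$.

Define the $\Gamma$-invariant subgroup
\[
E=\{t+[u,0]:\ t\in X\text{ torsion},\ u\in\R\}.
\]
The map $u\mapsto[u,0]$ is injective, so a point of $E$ determines $t$ and $u$. Moreover,
\begin{equation}\label{eq:E}
(\gamma-\gamma')x=[u,0]\ \text{ with distinct }\gamma,\gamma'\in\Gamma\quad\Longrightarrow\quad x\in E.
\end{equation}
To see this, clear denominators to get $nx=[u',0]$ with an integer $n\ne0$. Then $x-[u'/n,0]$ is torsion.

\subsection{Closed invariant sets}

To record the size of the multiplier, we let $\Gamma$ act on $Y=X\times\R_+$ by $\gamma(x,s)=(\gamma x,\gamma s)$. The \emph{fibre} of $Z\subseteq Y$ over $s$ is $\{x:(x,s)\in Z\}$. For $t\in X$, we write $Z+t$ for the translate of $Z$ in the first coordinate.

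The next lemma is where $d\ge3$ is needed.

\begin{lemma}\label{expand}
Let $\Lambda$ be a subgroup of finite index in $\Gamma$, and let $Z\subseteq Y$ be closed and $\Lambda$-invariant. Suppose that $Z$ contains points $(t+[u_n,v_n],s_n)$, where $t$ is a fixed torsion point, the sequences $u_n$ and $\log s_n$ are bounded, and $0\ne v_n\to0$ in $V$. Then $Z=Y$.
\end{lemma}

\begin{proof}
By (X2) we may shrink $\Lambda$ so that it fixes $t$. After replacing $Z$ by $Z-t$, we may assume $t=0$.

\underline{Step 1}: We compare the valuations. Regard $\Gamma$ as a lattice in the Euclidean space $\Gamma\otimes\R\cong\R^d$. The maps $\gamma\mapsto\log\gamma$ and $\lambda_p(\gamma)=\log|\gamma|_p$, $p\in P$, extend to non-zero linear forms. Let $H$ be the kernel of the first one. It contains no non-trivial element of $\Gamma$.

On the other hand, for $p,p'\in P$ the group $\Gamma\cap\ker\lambda_p\cap\ker\lambda_{p'}$ has rank at least $d-2\ge1$. So no non-zero form in the span of $\lambda_p$ and $\lambda_{p'}$ vanishes on $H$. In particular, we can write
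\[
\lambda_p(h)=c_p\,(h\cdot e_p),\qquad h\in H,
\]
with $c_p>0$ and a unit vector $e_p\in H$. It also follows that $e_p=e_{p'}$ implies $\ker\lambda_p=\ker\lambda_{p'}$.

\underline{Step 2}: We enlarge $v_n$ in one direction. Passing to a subsequence, assume that the set $P'=\{p\in P:v_{n,p}\ne0\}$ does not depend on $n$. Fix $L>0$ and put
\[
\rho_n=\min_{p\in P'}\frac{L-\log|v_{n,p}|_p}{c_p}.
\]
Then $\rho_n\to\infty$. Along a further subsequence, the minimum is attained at a fixed prime $p_0$. Put $P_0=\{p\in P:e_p=e_{p_0}\}$ and $h_n=\rho_ne_{p_0}\in H$. For $p\in P'$ we have
\[
\lambda_p(h_n)+\log|v_{n,p}|_p\le L-c_p\rho_n(1-e_p\cdot e_{p_0}).
\]
The left side equals $L$ for $p=p_0$. It is at most $L$ for $p\in P_0$, and it tends to $-\infty$ for $p\notin P_0$.

Choose $\gamma_n\in\Lambda$ at distance $O(1)$ from $h_n$, with a constant independent of $n$ and $L$. Then $\log\gamma_n=O(1)$, so a subsequence of $(\gamma_nu_n,\gamma_nv_n,\gamma_ns_n)$ converges in $\R\times V\times\R_+$. Its limit $(u,v,s)$ satisfies
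\begin{equation}\label{eq:lim}
([u,v],s)\in Z,\qquad v_p=0\quad(p\notin P_0),\qquad \log|v_{p_0}|_{p_0}\ge L-O(1).
\end{equation}

\underline{Step 3}: We apply units. The group $\Lambda_0=\Lambda\cap\ker\lambda_{p_0}$ has rank $d-1\ge2$. By Step 1, its elements are units at every prime of $P_0$. Let $\overline{\Lambda}_0$ be its closure in $\R_+\times\prod_{p\in P_0}\Z_p^\times$.

The elements of $\Lambda_0$ lying in a given open subgroup of $\prod_{p\in P_0}\Z_p^\times$ form a subgroup of finite index, which is still dense in $\R_+$. Hence $\overline{\Lambda}_0$ contains $\R_+\times\{1\}$. By Lemma~\ref{open}, it then contains
\[
\R_+\times\prod_{p\in P_0}(1+p^e\Z_p)
\]
for some $e$ depending only on $\Lambda$ and $p_0$.

By \eqref{eq:lim} and the closedness of $Z$, we have $([yu,wv],ys)\in Z$ for all $(y,w)\in\overline{\Lambda}_0$. Thus every fibre of $Z$ contains a coset of the image in $X$ of the ball $p_0^ev_{p_0}\Z_{p_0}$. Now let $L\to\infty$ along a sequence on which $p_0$ is constant. These balls exhaust $\Q_{p_0}$, so every fibre equals $X$ by (X1) and (X3).
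\end{proof}

\begin{lemma}\label{meet}
Every non-empty closed $\Gamma$-invariant set $Z\subseteq Y$ meets $E\times\R_+$.
\end{lemma}

\begin{proof}
Suppose not. Let $N\ge1$, and let $\Lambda$ be a subgroup of finite index in $\Gamma$ that fixes $X[N]$ pointwise. Since $X$ is compact and $\Lambda$ is dense in $\R_+$, every non-empty closed $\Lambda$-invariant subset of $Y$ meets the compact set $X\times\{1\}$. By Zorn's Lemma, $Z$ therefore contains a minimal non-empty closed $\Lambda$-invariant set $M$.

Take $(x,1)\in M$ and distinct $\gamma_n\in\Lambda$ with $\gamma_n\to1$ in $\R_+$. We may assume that $\gamma_nx$ converges to some $y$. Then $(y,1)\in M$, and
\[
\gamma_nx-y=[u_n,v_n]\qquad\text{with }(u_n,v_n)\to0.
\]
As $x\notin E$, implication \eqref{eq:E} shows that $v_n=0$ for at most one $n$. For $\eta>0$, the set
\[
M_\eta=\{(x_1-x_2,s_1):\ (x_1,s_1),(x_2,s_2)\in M,\ |\log(s_1/s_2)|\le\eta\}
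\]
is closed and $\Lambda$-invariant. It contains $([u_n,v_n],\gamma_n)$ for large $n$, so $M_\eta=Y$ by Lemma~\ref{expand}.

Let $t\in X[N]$. We have $(t,1)\in M_\eta$ for all $\eta>0$. Letting $\eta\to0$, compactness gives $(x_1,1),(x_2,1)\in M$ with $x_1-x_2=t$. So the closed $\Lambda$-invariant set $M\cap(M+t)$ is non-empty, and by minimality it equals $M$.

Since $t\in X[N]$ was arbitrary, the fibre of $Z$ over $1$ contains a coset of $X[N]$. This holds for every $N$, so that fibre equals $X$ by (X2) and (X3). In particular $(0,1)\in Z$, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Every closed $\Gamma$-invariant set $Z\subsetneq Y$ is contained in $E\times\R_+$.
\end{proposition}

\begin{proof}
Suppose that $(x,s)\in Z$ with $x\notin E$. By Lemma~\ref{meet}, its orbit closure contains a point $(t+[u,0],s')$ with $t$ torsion. So there are $\gamma_n\in\Gamma$ with $\gamma_ns\to s'$ and $\gamma_nx=t+[u_n,v_n]$, where $u_n\to u$ and $v_n\to0$. As $\gamma_nx\notin E$, we have $v_n\neq0$. Lemma~\ref{expand} gives $Z=Y$, contrary to the assumption.
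\end{proof}

\subsection{Deduction of Theorem~\ref{C}}\label{glue}

There are finitely many non-empty open arcs such that every open arc of length $\varepsilon$ contains one of them. It suffices to treat one such arc $J$. That is, we find $N_0,C$ such that, for $Q\ge C$, the condition
\begin{equation}\label{eq:miss}
D\xi\bmod1\notin J\qquad\text{for all }D\in\Sigma(Q,\varepsilon)
\end{equation}
implies $\Vert N_0\xi\Vert\le C/Q$. The theorem then follows by multiplying the finitely many integers $N_0$ and enlarging $C$.

\underline{Step 1}: We describe a limiting set. For $j\ge0$ let
\[
Z_j=\{(x,s)\in Y:\ \pi(\gamma x)\notin J\text{ for all }\gamma\in g^{-j}\Sigma\text{ with }1-\varepsilon<\gamma s<1\}.
\]
These sets are closed and decreasing. Since $\bigcup_jg^{-j}\Sigma=\Gamma$, their intersection $Z$ is $\Gamma$-invariant. It contains no point with $\pi(x)\in J$ and $1-\varepsilon<s<1$, so Proposition~\ref{rigid} applies to it.

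Put $A=\max g_i$ and $K=Z\cap(X\times[1,A^2])$. Every point of the compact set $K$ has the form $(t+[u,0],s)$ with $t$ torsion. We claim that $|u|<A^2/\varepsilon$ and that only finitely many $t$ occur.

The stabilizer of $t$ in $\Gamma$ is dense in $\R_+$. For $\gamma$ in this stabilizer with $1-\varepsilon<\gamma s<1$, we have $\pi(t)+\gamma u\notin J$. These $\gamma$ are dense in an interval of length $\varepsilon/s$, which forces $|u|\varepsilon/s<1$. This proves the first claim.

If infinitely many $t$ occurred, we would find points $(t_n+[u_n,0],s_n)$ of $K$, with distinct $t_n$, converging to a point $(t+[u,0],s)$ of $K$. Then
\[
t_n+[u_n,0]=t+[u_n',v_n],\qquad u_n'\to u,\quad v_n\to0.
\]
Here $v_n\ne0$ whenever $t_n\ne t$. Lemma~\ref{expand} would give $Z=Y$, so the second claim holds as well.

Choose $N\ge1$ that annihilates all the occurring $t$, and put $B=NA^2/\varepsilon$. Choose an integer $h\ge1$ with $g^h\ge(A+1)B$. The set
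\[
U=\{x\in X:\ Nx=[u,v]\text{ for some }|u|<B\text{ and }v\in g^hV_0\}
\]
is open, and $K\subseteq U\times\R_+$. By compactness we can fix $j$ with
\begin{equation}\label{eq:comp}
Z_j\cap(X\times[1,A^2])\subseteq U\times\R_+.
\end{equation}
None of these choices involves $\xi$ or $Q$.

\underline{Step 2}: We obtain rational approximations. Assume \eqref{eq:miss} with $Q\ge g^j$, and consider the non-empty set
\[
W=\{D\in g^j\Sigma:\ Q\le D<A^2Q\}.
\]
For $D\in W$ and $\gamma\in g^{-j}\Sigma$ we have $\gamma D\in\Sigma$. Hence $([D\xi,0],D/Q)\in Z_j$ by \eqref{eq:miss}, and $[D\xi,0]\in U$ by \eqref{eq:comp}. This means that some $r_D\in\Z[1/g]$ satisfies $|ND\xi-r_D|<B$ and lies in $g^h\Z_p$ for all $p\in P$. In other words,
\begin{equation}\label{eq:rD}
|ND\xi-r_D|<B,\qquad r_D\in g^h\Z.
\end{equation}
If both $D$ and $g_iD$ lie in $W$, then $g_ir_D-r_{g_iD}$ is a multiple of $g^h$ of absolute value less than $(A+1)B$. It therefore vanishes, so
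\begin{equation}\label{eq:same}
\frac{r_D}{D}=\frac{r_{g_iD}}{g_iD}.
\end{equation}

\underline{Step 3}: We bound the denominator. Fix $D_0\in W$ and put $\rho=r_{D_0}/D_0$. Fix also an index $i$. Starting from a representation of $D_0$, we modify $D=g^jg_1^{n_1}\cdots g_k^{n_k}$ as long as $n_{i'}>0$ for some $i'\ne i$. If $D<AQ$, we multiply by $g_i$. If $D\ge AQ$, we divide by one such $g_{i'}$.

Both moves stay in $W$. Only boundedly many multiplications can occur in a row, and each division lowers $\sum_{i'\ne i}n_{i'}$. So the process ends at some $g^jg_i^{m_i}\in W$. By \eqref{eq:same}, the number $g^jg_i^{m_i}\rho$ is an integer.

This holds for every $i$, and $\gcd(g_1^{m_1},\ldots,g_k^{m_k})=1$. Hence $g^j\rho\in\Z$. With $N_0=g^jN$, estimate \eqref{eq:rD} gives
\[
\Vert N_0\xi\Vert\le g^j|N\xi-\rho|<\frac{g^jB}{D_0}\le\frac{g^jB}{Q}.
\]
As $B>1$, any integer $C\ge g^jB$ has the required property. \qed

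\section{Proof of Theorem~\ref{B}, Corollary~\ref{cor2} and Theorem~\ref{A} for $|S|\ge3$}

\begin{proof}[Proof of Theorem~\ref{B}]
For irrational $\xi$ we have $\Vert N_0\xi\Vert>C/Q$ for all large $Q$. So (ii) implies (i) by Theorem~\ref{C}. Now suppose that (ii) fails. We show that (i) fails for $\varepsilon=1/5$.

Case 1: Some prime $p$ divides all $g_i$. This includes the case where the $g_i$ generate a group of rank one. Let $O_n$ be the set of $\xi$ for which there is $Q>n$ with
\[
\Vert D\xi\Vert<1/5\qquad\text{for all }D\in\Sigma\cap[Q/2,Q].
\]
This set is open. It contains $\Z[1/p]$, because any given power of $p$ divides all large elements of $\Sigma$. By Baire's Theorem, $\bigcap O_n$ contains an irrational number, and this number violates (i).

Case 2: The $g_i$ have no common prime factor and generate a group $\Gamma$ of rank two. They span a pointed cone in $\Gamma\otimes\R\cong\R^2$, and we may assume that $g_1,g_2$ lie on its extreme rays. Then each $g_i$ equals $g_1^xg_2^y$ with rationals $x,y\ge0$, not both zero. A common prime factor of $g_1,g_2$ would divide all $g_i$, so $g_1,g_2$ are coprime. Write them as powers of integers $b,c\ge2$ that are not perfect powers. Comparing valuations shows that every element of $\Sigma$ has the form $b^xc^y$ with integers $x,y\ge0$.

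By Lemma~\ref{open} there is $e$ with the following property. If $a\equiv1\pmod{b^e}$ and $i\ge1$, then for infinitely many $j$ there is an integer $a'$ with $ac^j-a'b^i=1$. Put $Q=b^ic^j$, and let $m$ be the midpoint of $a/b^i$ and $a'/c^j$. Any $D\in\Sigma\cap[Q/2,Q]$ is divisible by $b^i$ or by $c^j$, since otherwise $D\le Q/(bc)$. Hence
\[
\Vert Dm\Vert=D/(2Q)\ge1/4.
\]
As $j\to\infty$ we have $m\to a/b^i$, and the fractions $a/b^i$ are dense in $\R$. So for each $n$, the open set of $\xi$ for which there is $Q>n$ with $\Vert D\xi\Vert>1/5$ for all $D\in\Sigma\cap[Q/2,Q]$ is dense. Baire's Theorem again gives an irrational number violating (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2} and of Theorem~\ref{A} for $|S|\ge3$]
Let $\Sigma$ be generated by three primes of $S$, let $\xi$ be irrational and let $\varepsilon\in(0,1)$. By Theorem~\ref{B}, for all large $Q$ and every $\eta\in\R$ there is $D\in\Sigma(Q,\varepsilon)$ with $\Vert D\xi-\eta\Vert<\varepsilon$. Since $|D|_S=1/D$, we get
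\[
Q\,|D|_S\,\Vert D\xi-\eta\Vert<\frac{\varepsilon}{1-\varepsilon}.
\]
This proves Corollary~\ref{cor2}. Taking $\eta=0$ gives $\Theta_S(\xi)=0$ for irrational $\xi$. For rational $\xi$ we have $F_\xi(Q)=0$ for all large $Q$. Hence $\mathbb{D}_S=\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw} A. Agin, B. Weiss. The Dirichlet spectrum. {\em arXiv: 2412.05858}.

\bibitem{bfk} P. Bandi, R. Fregoli, D. Kleinbock. Submanifold-genericity of $\R^d$-actions and uniform multiplicative Diophantine approximation. {\em arXiv: 2504.02258}.

\bibitem{ber} D. Berend. Multi-invariant sets on compact abelian groups. {\em Trans. Amer. Math. Soc.} 286 (1984), 505--535.

\bibitem{bos} M. Boshernitzan. Elementary proof of Furstenberg's Diophantine result. {\em Proc. Amer. Math. Soc.} 122 (1994), 67--70.

\bibitem{blmv} J. Bourgain, E. Lindenstrauss, P. Michel, A. Venkatesh. Some effective results for $\times a\times b$. {\em Ergodic Theory Dynam. Systems} 29 (2009), 1705--1722.

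\bibitem{ek} M. Einsiedler, D. Kleinbock. Measure rigidity and $p$-adic Littlewood-type problems. {\em Compos. Math.} 143 (2007), 689--702.

\bibitem{fur} H. Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. {\em Math. Systems Theory} 1 (1967), 1--49.

\bibitem{khin} A. Khintchine. \"Uber eine Klasse linearer diophantischer Approximationen. {\em Rend. Circ. Mat. Palermo} 50 (1926), 170--195.

\bibitem{mt} B. de Mathan, O. Teuli\'e. Probl\`emes diophantiens simultan\'es. {\em Monatsh. Math.} 143 (2004), 229--245.

\bibitem{nwy} V. Neckrasov, C. Wu, B. Yang. Winning property of counterexamples to Uniform Littlewood's Conjecture. {\em arXiv: 2608.24401}.

\bibitem{spec} J. Schleischitz. Exact uniform approximation and Dirichlet spectrum in dimension at least two. {\em Selecta Math. (N.S.)} 29 (2023).

\bibitem{ulc} J. Schleischitz. Disproof of the uniform Littlewood conjecture. {\em arXiv: 2603.12611}.

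\bibitem{shu} N. Shulga. The uniform Littlewood conjecture fails on a set of positive Hausdorff dimension. {\em arXiv: 2608.25059}.

\bibitem{top} Topology of mixed Littlewood type problems. Preprint, {\em arXiv: 2612.23536}.

\bibitem{wang} Z. Wang. Rigidity of commutative non-hyperbolic actions by toral automorphisms. {\em Ergodic Theory Dynam. Systems} 32 (2012), 1752--1782.

\end{thebibliography}

\end{document}
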